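# Positive partition relations on ω₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a supercompact cardinal we construct a model of CH in which, for every colouring of $[\omega_2]^2$ that uses each colour countably often, $\omega_2$ is the union of $\aleph_1$ rainbow sets. This answers a question of Abraham, Cummings and Smyth. The same model satisfies $\omega_2\to(\omega_2,\omega_1+n)^2$ for every finite $n$, going beyond the Erdős–Rado bound $\omega_1+1$. The construction works at the successor of any regular uncountable cardinal. We also show that the rainbow conclusion requires large cardinals and rules out replacing $n$ by $\omega$.

## 1. Introduction

A colouring of pairs is *${<}\mu$-bounded* if each colour is used fewer than $\mu$ times. A set is *rainbow* if its pairs receive distinct colours. The relation $\lambda\to^{poly}(\alpha)^2_{<\mu\text{-bdd}}$ says that every ${<}\mu$-bounded colouring of $[\lambda]^2$ has a rainbow set of order type $\alpha$. The subscript "2-bdd" means that each colour is used at most twice. The relation $\lambda\to(\beta,\alpha)^2$ says that every graph on $\lambda$ has an independent set of type $\beta$ or a clique of type $\alpha$.

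Todorcevic [T1] proved two consistency results on $\omega_1$. First, for every finitely bounded colouring, $\omega_1$ can be a countable union of rainbow sets. Second, $\omega_1\to(\omega_1,\alpha)^2$ can hold for all countable $\alpha$. We prove counterparts of both at larger successor cardinals.

**Known rainbow results.** Abraham, Cummings and Smyth [ACS] showed that $\mu^{<\mu}=\mu$ implies $\mu^+\to^{poly}(\alpha)^2_{<\mu\text{-bdd}}$ for all $\alpha<\mu^+$. They asked whether
$$\omega_2\to^{poly}(\omega_2)^2_{2\text{-bdd}}$$
is consistent. Zhang [Z] obtained rainbow sets of full size at certain limit cardinals that are not weakly compact. For countably bounded colourings on $\omega_2$, Garti and Zhang [GZ] consistently obtained rainbow sets of type $\omega_1$ that are stationary in their supremum, and Jakob and Zhang [JZ] obtained closed ones. Jakob and Zhang also gave a forcing that partitions $\omega_2$ into $\aleph_1$ rainbow sets for one given colouring. They left the question of [ACS] open, and identified the iteration of such forcings as the main obstacle.

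**Known ordinary relations.** If $\mu^{<\mu}=\mu$, then $\mu^+\to(\mu^+,\mu+1)^2$ (Erdős and Rado [ER]). The next relation, $\mu^+\to(\mu^+,\mu+2)^2$, fails if $2^\mu=\mu^+$ (Hajnal [H]). It also fails if there is a $\mu^+$-Suslin tree (Raghavan and Todorcevic [RT], who ask when it can hold). To my knowledge it was not known to be consistent for $\mu=\omega_1$. Longer cliques were known when the independent set need only have size $\aleph_1$. For example, Foreman and Hajnal [FH] proved it consistent that $\omega_2\to(\alpha,\omega_1^2+1)^2$ for all $\alpha<\omega_2$.

**Theorem A.** *Let $\mu<\kappa$, where $\mu$ is regular and uncountable, $\kappa$ is $\kappa^+$-supercompact, and $2^\kappa=\kappa^+$. There is a $\mu$-closed, $\kappa^+$-c.c. forcing extension in which $\kappa=\mu^+$, $\mu^{<\mu}=\mu$, and:*

1. *for every ${<}\mu$-bounded colouring of $[\mu^+]^2$, the set $\mu^+$ is the union of $\mu$ rainbow sets;*
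2. *$\mu^+\to(\mu^+,\mu+n)^2$ for every $n<\omega$.*

The hypothesis is consistent relative to a supercompact cardinal. One of the rainbow sets in (1) is stationary, whereas club rainbow sets cannot be guaranteed [GZ].

**Theorem B (ZFC).** *Suppose every countably bounded colouring of $[\omega_2]^2$ has a rainbow set of size $\aleph_2$. Then:*

1. *$\omega_2\not\to(\omega_1+\omega,\omega_1+\omega)^2$;*
2. *every stationary subset of $\omega_2\cap\mathrm{cof}(\omega)$ reflects, and so $\omega_2$ is Mahlo in $L$.*

Thus, for $\mu=\omega_1$, Theorem A needs a large cardinal, and $n$ cannot be replaced by $\omega$ in it. We do not determine the exact consistency strength, or whether $\omega_2\to(\omega_2,\omega_1+\omega)^2$ is consistent on its own.

**Method.** Iterating small conditions across a large cardinal goes back to Laver and Shelah [LS]. Our working parts are modelled on [T1], [ACS] and [JZ]. Our side conditions are linked across coordinates, in the spirit of Mitchell [M] and Asperó and Mota [AM]. They are restricted by promises like those in Jensen's fast club forcing and in Radin forcing.

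The main new step is Lemma 3.5, which yields the preservation of $\kappa$. It amalgamates two conditions by copying the working part of one into the other from the bottom up. Each copying step enlarges both conditions, and a pressing-down argument shows that the process stops.

## 2. The forcing

We write $q\le p$ when $q$ is stronger than $p$. "$\mu$-closed" refers to descending sequences of length less than $\mu$.

Fix $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\kappa^+$ and ${}^{\kappa^+}M\subseteq M$. Let $U$ be the derived normal measure on $\kappa$, and let $M_0$ be the ultrapower of $V$ by $U$. The factor map $[h]_U\mapsto j(h)(\kappa)$ fixes $\kappa$ and each of its subsets. Hence every subset of $\mathcal P(\kappa)$ that belongs to $M_0$ has the form $j(h)(\kappa)$. Let $\mathrm{In}\in U$ be the set of inaccessible cardinals in $(\mu,\kappa)$.

Fix surjections $e_\beta:\kappa\to\beta$ for $0<\beta<\kappa^+$. For $\delta\in\mathrm{In}$, put $a(0,\delta)=\emptyset$ and
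$$a(\beta,\delta)=\bigcup_{i<\delta}\big(\{e_\beta(i)\}\cup a(e_\beta(i),\delta)\big).$$
Then $a(\beta,\delta)$ is a subset of $\beta$ of size at most $\delta$. By induction, $j(a)(j\beta,\kappa)=j[\beta]$.

Given a graph on $\kappa$, say that $X$ **dominates** $A$ if for every $\eta<\kappa$ there is $y\in[X\setminus\eta]^{<\mu}$ such that each element of $A\cap\eta$ has a neighbour in $y$. The graph is **sparse** if $\kappa$ dominates no unbounded set.

### 2.1. Conditions

We define posets $P_\alpha$ for $\alpha\le\kappa^+$ by recursion. The definition of $P_\alpha$ uses the following data for each $\beta<\alpha$, which are chosen in §2.3.

- **(D1)** A normal ideal $\mathcal I_\beta\in M_0$ on $\kappa$ that contains the nonstationary sets and is disjoint from $U$.
- **(D2)** For $\delta\in\mathrm{In}$, a $\delta$-complete ideal $\mathcal I_{\beta,\delta}$ on $\delta$ containing the bounded sets, such that $j(\langle\mathcal I_{\beta,\delta}:\delta\in\mathrm{In}\rangle)(\kappa)=\mathcal I_\beta$.
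- **(D3)** For even $\beta$, a $P_\beta$-name $\dot c_\beta$ for a ${<}\mu$-bounded colouring $[\kappa]^2\to\kappa$. For odd $\beta$, a $P_\beta$-name $\dot\Gamma_\beta$ for a sparse graph on $\kappa$.

An *entry* is a triple $(\beta,\xi,\ell)$ with *coordinate* $\beta<\kappa^+$, *height* $\xi<\kappa$ and *label* $\ell$. There are four kinds.

| Kind | Label | Restriction |
|---|---|---|
| ban | the symbol "ban" | $\xi\in\mathrm{In}$ |
| plain node | the symbol "plain" | $\xi\in\mathrm{In}$ |
| marked node | the symbol "marked" | $\xi\in\mathrm{In}$ and $\beta$ odd |
| tag | an ordinal below $\mu$ | $\beta$ even |

Marked nodes and tags are called **points**. They form the working part. We often omit labels when referring to entries. Let $N(\beta,\delta)$ be the set of plain nodes $(\gamma,\delta)$ with $\gamma\in a(\beta,\delta)$.

For a set $p$ of entries, $p{\restriction}\beta$ consists of those with coordinate below $\beta$. The sets $p^{<\eta}$ and $p^{\ge\eta}$ are the restrictions of $p$ by height. The set of heights of the bans of $p$ on coordinate $\beta$ is $F^p_\beta$.

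**Definition 2.1.** $P_\alpha$ consists of the sets $p$ of entries with coordinates below $\alpha$ that satisfy the following. It is ordered by reverse inclusion.

- **(P1)** Each pair $(\beta,\xi)$ carries at most one tag and at most one other entry. For $\delta\in\mathrm{In}$, at most $\delta^+$ entries have height $\delta$. There are fewer than $\mu$ points, and the nodes have fewer than $\mu$ distinct heights.
- **(P2)** If $(\beta,\delta)$ is a node of $p$, then $N(\beta,\delta)\subseteq p$.
- **(P3)** $F^p_\beta\in\mathcal I_\beta$ for every $\beta<\alpha$. If $(\beta,\delta)$ is a node of $p$, then $F^p_\beta\cap\delta\in\mathcal I_{\beta,\delta}$.
- **(P4)** Let $\beta$ be even and let $x$ be the set of heights of the tags on $\beta$ with some fixed label. For $\xi<\xi'$ in $x$, there is a node $(\beta,\delta)$ of $p$ with $\xi<\delta\le\xi'$. For $\xi<\xi'<\zeta$ in $x$, we have $p{\restriction}\beta\Vdash\dot c_\beta(\xi,\zeta)\ne\dot c_\beta(\xi',\zeta)$.
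- **(P5)** For odd $\beta$, $p{\restriction}\beta$ forces that the heights of the marked nodes on $\beta$ form an independent set in $\dot\Gamma_\beta$.

A **promise** is a condition consisting only of bans. Every condition is the union of a promise and fewer than $\kappa$ other entries. In particular $P_\alpha\subseteq H(\kappa^+)$ and $P_{\kappa^+}=\bigcup_{\alpha<\kappa^+}P_\alpha$.

**Lemma 2.2.**

(a) *The union of a descending sequence of length less than $\mu$ in $P_\alpha$ is a condition.*

(b) *If $\beta<\alpha$, $p\in P_\alpha$ and $q\le p{\restriction}\beta$ in $P_\beta$, then $q\cup p\in P_\alpha$. So $P_\beta$ is a complete suborder of $P_\alpha$.*

(c) *$P_\alpha$ is $\kappa^+$-c.c.*

(d) *If $Q\in V$ is a set of fewer than $\kappa$ conditions and $G$ is generic, then $\bigcup_{q\in Q}q^{\ge\theta}\in G$ for some $\theta<\kappa$.*

*Proof.* Parts (a) and (b) follow by checking the definition, inductively on the coordinate. For (P3) in (a), use that all the ideals are $\mu$-complete.

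For (c), take $\kappa^+$ conditions. We may assume that their nodes and points all have height below a fixed $\eta<\kappa$. Each $p^{<\eta}$ has size less than $\kappa$. By the $\Delta$-system lemma, there are two of the conditions whose parts below $\eta$ agree on every coordinate that both parts use. Their union is a condition: on each coordinate, its part below $\eta$ comes from one of them, and the rest consists of bans.

For (d), given $p$, the set $p\cup\bigcup_{q\in Q}q^{\ge\theta}$ is a condition for all sufficiently large $\theta$. ∎

We always use nice names for subsets of $\kappa$, graphs and colourings. By (c), these names belong to $H(\kappa^+)$.

### 2.2. Master conditions

Let $\alpha<\kappa^+$. Let $m_\alpha$ consist of

- the plain nodes $(j\beta,\kappa)$ for $\beta<\alpha$, and
- the bans in $j(F)^{\ge\kappa}$, for all promises $F\in P_\alpha$.

There are at most $\kappa^+$ promises. So $m_\alpha\in M$, and it obeys the size bounds in (P1) and the requirements in (P3). None of its nodes is banned, because $\mathcal I_\beta\cap U=\emptyset$. It satisfies (P2) because $j(a)(j\beta,\kappa)=j[\beta]$. Thus $m_\alpha\in j(P_\alpha)$. Also $m_\alpha{\restriction}j\beta=m_\beta$ for $\beta<\alpha$. Put
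$$R_\alpha=\{r\in j(P_\alpha):r\le m_\alpha\}.$$

The **trace** of $r\in R_\alpha$ is
$$r^-=\{(\beta,\xi,\ell):\beta<\alpha,\ \xi<\kappa,\ (j\beta,\xi,\ell)\in r\}.$$
It need not be a condition. However, its bans form a promise, by (D2) and (P3) at the nodes $(j\beta,\kappa)$.

A coordinate $\beta<\alpha$ is **active** for $r$ if $r$ has a point on coordinate $j\beta$. A **new point** of a pair $(q,r)\in P_\alpha\times R_\alpha$ is a point of $q$ that lies on an active coordinate and is not in $r^-$.

**Lemma 2.3.** *Let $q\in P_\alpha$ and $r\in R_\alpha$.*

(a) *$j(q)\cup r=j[q]\cup r$, and $j(r^-)\subseteq r$.*

(b) *If $r^-\subseteq q$ and $(q,r)$ has no new points, then $j(q)\cup r\in R_\alpha$. In particular $j(q)\cup m_\alpha\in R_\alpha$.*

(c) *If $F\in P_\alpha$ is a promise, $\theta<\kappa$, and $r$ has no node with height in $[\theta,\kappa)$, then $r\cup j(F^{\ge\theta})\in R_\alpha$.*

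(d) *$q\cup N(\alpha,\delta)\in P_\alpha$ for $U$-almost all $\delta$.*

*Proof.* (a) Let $x$ be the union of a promise and fewer than $\kappa$ other entries. Each $x^{<\eta}$ with $\eta<\kappa$ has size less than $\kappa$, so $j(x)^{<\kappa}=j[x]$. Also $j(x)^{\ge\kappa}\subseteq m_\alpha$. Apply this to $q$ and to $r^-$.

(b) By (a), the union is obtained from $r$ by replacing its part on $j[\alpha]\times\kappa$ with $j[q]$. Clauses (P1) and (P2) are clear. On coordinate $j\beta$, clause (P3) holds at nodes below $\kappa$ because it holds for $q$. It holds at height $\kappa$ because $F^q_\beta\in\mathcal I_\beta$. Its remaining instances are unaffected by adding a bounded set of bans. On each coordinate, either all points belong to $r$ or all belong to $j(q)$. So (P4) and (P5) are inherited.

(c) By (a), we add only bans with heights in $[\theta,\kappa)$. Clause (P3) is checked as in (b).

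(d) Adding the plain nodes $(j\beta,\kappa)$, $\beta<\alpha$, to $j(q)$ gives a condition. Indeed $\kappa\notin j(F^q_\beta)$ and $j(F^q_\beta)\cap\kappa=F^q_\beta\in\mathcal I_\beta$. ∎

We will prove the following for every $\alpha<\kappa^+$:

> $(*)_\alpha$: For every dense open $D\subseteq P_\alpha$ and every $r\in R_\alpha$, there is $q\in D$ such that $j(q)$ is compatible with $r$.

This says that $q\mapsto j(q)\cup m_\alpha$ is a complete embedding of $P_\alpha$ into $R_\alpha$. We use its standard consequences. For $G\subseteq P_\alpha$ generic, let $R_\alpha/G$ be the set of $r\in R_\alpha$ compatible with $j(q)$ for all $q\in G$. Then $r$ is compatible with $j(q)$ if and only if some extension of $q$ forces $r\in R_\alpha/\dot G$. If $H\subseteq R_\alpha/G$ is generic over $V[G]$, then $j$ lifts to $j:V[G]\to M[H]$. In particular $\kappa$ is regular in $V[G]$.

### 2.3. Choosing the data

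Fix $b:\kappa^+\to H(\kappa^+)$ taking each value at unboundedly many even ordinals and unboundedly many odd ordinals. Suppose the data below $\alpha$ have been chosen and $(*)_\alpha$ holds.

For a $P_\alpha$-name $\dot C$ for a club in $\kappa$, let $S(\dot C)$ be the set of $\delta\in\mathrm{In}$ with this property:

> There is a promise $F\in P_\alpha$, with all heights at least $\delta$, such that $N(\alpha,\delta)\cup F$ is a condition forcing $\delta\in\dot C$.

By $(*)_\alpha$, the condition $m_\alpha$ forces that $j(\dot C)\cap\kappa$ is unbounded in $\kappa$, and hence that $\kappa\in j(\dot C)$. So $m_\alpha$ witnesses $\kappa\in j(S(\dot C))$. That is, $S(\dot C)\in U$.

Let $\mathcal I_\alpha$ be the normal ideal generated by the nonstationary sets and all the sets $\kappa\setminus S(\dot C)$. It is disjoint from $U$, since $U$ is normal. The model $M_0$ is closed under $\kappa$-sequences, so it contains $H(\kappa^+)$ and the sequence of data below $\alpha$. It therefore computes $P_\alpha$, the sets $S(\dot C)$ and $\mathcal I_\alpha$ correctly. This gives (D1). Choose a function representing $\mathcal I_\alpha$ in $M_0$, and adjust it on a $U$-null set, to obtain (D2).

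For (D3), use names for the following objects of the $P_\alpha$-extension.

- If $\alpha$ is even and $b(\alpha)$ is a $P_\alpha$-name whose value is a ${<}\mu$-bounded colouring $[\kappa]^2\to\kappa$, then $c_\alpha$ is that colouring. For other even $\alpha$, $c_\alpha$ is injective.
- Suppose $\alpha$ is odd, $b(\alpha)$ is a $P_\alpha$-name whose value is a graph $\Gamma$ on $\kappa$, and some unbounded $X$ dominates no unbounded subset of itself in $\Gamma$. Then $\Gamma_\alpha$ is $\Gamma{\restriction}X$, transferred to $\kappa$ by the increasing enumeration of $X$. For other odd $\alpha$, $\Gamma_\alpha$ has no edges.

## 3. The preservation theorem

The next theorem lets the recursion continue through $\kappa^+$.

**Theorem 3.1.** *Let $\alpha<\kappa^+$. Suppose that for each $\beta<\alpha$, $(*)_\beta$ holds and the data at $\beta$ were chosen as in §2.3. Then $(*)_\alpha$ holds.*

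Throughout this section we assume the hypothesis of the theorem.

### 3.1. Frames

Fix a sufficiently large regular $\chi$. A **frame** is a model $K\prec H(\chi)$ of size $\kappa$, closed under sequences of length less than $\kappa$, together with an enumeration of $K$ in type $\kappa$. We require $K$ to contain $\mu$, $\kappa$, $\alpha$, $\langle e_\beta\rangle_\beta$, the data below $\alpha$, $P_\alpha$, $j(P_\alpha)$ and $j{\restriction}H(\kappa^+)$. Finitely many further parameters may be prescribed. Note that $\alpha\subseteq K$.

Let $K_\delta$ be the set of the first $\delta$ elements of $K$. Fix a club $C_K\subseteq\kappa$ such that, for $\delta\in C_K\cap\mathrm{In}$:

- $K_\delta\prec K$ contains the parameters;
- $K_\delta\cap\kappa=\delta$;
- $K_\delta$ is closed under sequences of length less than $\mu$.

Call these $\delta$ **good**. For good $\delta$, each member of $K_\delta$ of size less than $\mu$ is a subset of $K_\delta$. Moreover,
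$$K_\delta\cap\beta=a(\beta,\delta)\quad\text{for all }\beta\in K_\delta\cap\kappa^+.\tag{1}$$

For good $\delta$ and $\beta\in K_\delta\cap(\alpha+1)$, call $q\in P_\beta$ **$\delta$-generic** if it forces that $\dot G$ meets $D\cap K_\delta$ for every dense $D\subseteq P_\beta$ in $K_\delta$. Such a $q$ forces $K_\delta[\dot G]\cap V=K_\delta$.

Suppose $\beta\le\alpha$ and $(*)_\beta$ holds. By the $\kappa^+$-c.c., a generic $G\subseteq P_\beta$ meets $D\cap K$ for every dense $D\in K$. Since $\kappa$ remains regular, there is a name $\dot C_\beta$ for a club of $\delta\in C_K$ such that $\beta\in K_\delta$ and $G$ meets $D\cap K_\delta$ for all dense $D\in K_\delta$.

**Lemma 3.2.** *There is a promise $F_K\in P_\alpha$ with the following property. Suppose $\gamma<\beta\le\alpha$, and $q\in P_\beta$ contains $F_K^{\ge\theta}{\restriction}\beta$. If $(\gamma,\delta)$ is a node of $q$ with $\delta\ge\theta$ and $\gamma\in K_\delta$, then $\delta$ is good and $q{\restriction}\gamma$ is $\delta$-generic.*

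*Proof.* Let $\delta\in\mathrm{In}$ and $\gamma\in K_\delta\cap\alpha$. If $\delta\in S(\dot C_\gamma)$, let $F^{\gamma,\delta}\in P_\gamma$ be a promise witnessing this. In that case $\delta$ is good. Otherwise let $F^{\gamma,\delta}$ consist of the single ban $(\gamma,\delta)$. Let $F_K$ be the union of all these promises.

At most $\epsilon$ of them contribute to height $\epsilon$, so (P1) holds. For (P3), fix a coordinate $\gamma'$ and consider the bans $(\gamma',\epsilon)\in F^{\gamma,\delta}$. The heights $\epsilon$ that arise with $\delta<\epsilon$ lie in a diagonal union of members of $\mathcal I_{\gamma'}$. If $\delta=\epsilon$, there are two cases.

- We have $\gamma'=\gamma$ and $\epsilon\notin S(\dot C_{\gamma'})$. These heights form a set in $\mathcal I_{\gamma'}$.
- We have $\gamma'<\gamma$, $\epsilon$ is good, and $N(\gamma,\epsilon)\cup F^{\gamma,\epsilon}$ is a condition. Then $\gamma'\notin a(\gamma,\epsilon)$, so $\gamma'\notin K_\epsilon$ by (1). These heights are bounded.

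Thus $F_K$ is a promise.

Now let $q$ and $(\gamma,\delta)$ be as in the statement. Then $F^{\gamma,\delta}\subseteq q$. Since $(\gamma,\delta)$ is not banned in $q$, we have $\delta\in S(\dot C_\gamma)$. By (P2), $q{\restriction}\gamma\supseteq N(\gamma,\delta)\cup F^{\gamma,\delta}$, so $q{\restriction}\gamma$ forces $\delta\in\dot C_\gamma$. ∎

### 3.2. Absorption

Let $r\in R_\beta$ and let $\gamma<j\beta$ be even. Let $\dot c$ be the colouring name at coordinate $\gamma$ in the $j$-image of the data. Say that $r$ is **decided at $\gamma$** if, for any two of its tags on $\gamma$ with heights $\xi<\zeta$, the condition $r{\restriction}\gamma$ decides the set
$$\{\xi'<\zeta:\dot c(\xi',\zeta)=\dot c(\xi,\zeta)\}.$$
In that case let $B^r(\gamma)$ be the union of these sets. It has size less than $\mu$.

Call $r$ **decided** if it is decided at every even coordinate. Decided conditions are dense, by $\mu$-closure and an $\omega$-step closing-off. They are closed under unions of descending sequences of length less than $\mu$, and the sets $B^r(\gamma)$ are continuous along such sequences.

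**Lemma 3.3.** *Suppose $(*)_\beta$ holds, $\delta$ is good, $\beta\in K_\delta\cap(\alpha+1)$, and $q\in P_\beta$ is $\delta$-generic. Let $E\in K_\delta$ be an open subset of $R_\beta$ with a member compatible with $j(q)$. Then there are $q'\le q$ and a decided $t\in E\cap K_\delta$ such that $t^-\subseteq q'$, and every point of $q'$ that lies in $K_\delta$ belongs to $t^-$.*

*Proof.* Start with $q_0=q$ and $E_0=E$. Suppose $E_n\in K_\delta$ is open and has a member compatible with $j(q_n)$. Let $s_n\in K_\delta$ be the set of points of $q_n$ that lie in $K_\delta$. The set
$$E_n'=\{t\in E_n:t\text{ is decided and }s_n\subseteq t^-\}$$
belongs to $K_\delta$ and has a member extending $j(q_n)$. So there is a generic $G\ni q_n$ for which $E_n'$ meets $R_\beta/G$. Since $K_\delta[G]\prec H(\chi)[G]$ and $K_\delta[G]\cap V=K_\delta$, they meet inside $K_\delta$.

Choose $t_n\in E_n'\cap K_\delta$ and $\bar q\le q_n$ forcing $t_n\in R_\beta/\dot G$. Then $j(\bar q)$ has an extension containing $t_n$, and hence containing $j(t_n^-)$ by Lemma 2.3(a). By elementarity, $\bar q$ has an extension $q_{n+1}\supseteq t_n^-$. This condition still forces $t_n\in R_\beta/\dot G$. Let $E_{n+1}$ be the set of extensions of $t_n$, and continue.

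The conditions $q'=\bigcup_nq_n$ and $t=\bigcup_nt_n$ are as required. ∎

### 3.3. Amalgamation

Fix a frame $K$ and $\theta<\kappa$. Let $\beta\le\alpha$ and $(q,r)\in P_\beta\times R_\beta$. A node of $q$ is **pending** if it is itself a new point, or if it lies strictly above a new point on the same coordinate.

**Definition 3.4.** The pair $(q,r)$ is **balanced** if:

- **(B1)** $r\in K$ is decided, and $q\supseteq r^-\cup(F_K^{\ge\theta}{\restriction}\beta)$.
- **(B2)** Every pending node $(\gamma,\delta)$ satisfies $\delta\ge\theta$ and $\gamma,r\in K_\delta$.
- **(B3)** Every new tag $(\gamma,\xi)$ satisfies $\xi\notin B^r(j\gamma)$.

We record four facts.

**(i)** If $(\gamma,\delta)$ is pending in a balanced pair, then $\delta$ is good and $q{\restriction}\gamma$ is $\delta$-generic. This is Lemma 3.2.

**(ii)** Suppose (B1) holds, $r\in K_\delta$ for some good $\delta\ge\theta$, and all new points have height at least $\delta$. Then the pair is balanced. Indeed, the active coordinates belong to $K_\delta$, and $B^r(j\gamma)\cap\kappa\subseteq\delta$ for each active even $\gamma$.

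**(iii)** The union of a descending sequence of fewer than $\mu$ balanced pairs is balanced. A new point or pending node of the union is new or pending on a tail of the sequence. So (B2) follows from the closure of $K_\delta$, and (B3) from continuity.

**(iv)** If $(q,r)$ is balanced and $\gamma$ is active, then $(q{\restriction}\gamma,r{\restriction}j\gamma)$ is balanced. Indeed, if $\delta$ is good and $r\in K_\delta$, then $K_\delta$ contains $\gamma$ and hence $r{\restriction}j\gamma$.

**Lemma 3.5.** *If $\beta\le\alpha$ and $(q,r)\in P_\beta\times R_\beta$ is balanced, then $j(q)$ and $r$ are compatible.*

*Proof.* We use induction on $\beta$. The main step is the following.

**Claim.** *If $(q,r)$ is balanced and has a new point, then there is a balanced pair $(q^*,r^*)$ with $q^*\le q$ and $r^*\le r$ such that some new point of $(q,r)$ belongs to $(r^*)^-$.*

*Step 1: choosing what to copy.* By Lemma 2.3(d), add $N(\beta,\delta^*)$ to $q$, where $\delta^*\ge\theta$ is good, lies above all points of $q$, and satisfies $r,\beta\in K_{\delta^*}$. The pair stays balanced. By (1), every new point now has a node above it on its coordinate.

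Let $(\gamma,\epsilon)$ be a pending node of least height.

- If $\gamma$ is even, put $\delta=\epsilon$.
- If $\gamma$ is odd, then by minimality $(\gamma,\epsilon)$ is the lowest new marked node on $\gamma$. Let $\delta$ be the height of the next node of $q$ on $\gamma$.

In both cases $(\gamma,\delta)$ is pending. We check that
$$\text{every pending node }(\gamma',\delta')\text{ with }\gamma'>\gamma\text{ has }\delta'\ge\delta.\tag{2}$$
For even $\gamma$ this is the minimality of $\epsilon$. Let $\gamma$ be odd. Since $r\in K_{\delta'}$ and $\gamma$ is active, we have $\gamma\in K_{\delta'}\cap\gamma'=a(\gamma',\delta')$. By (P2), $(\gamma,\delta')$ is a *plain* node of $q$. But $(\gamma,\epsilon)$ is marked, so $\delta'\ne\epsilon$. Hence $\delta'>\epsilon$, and so $\delta'\ge\delta$.

Let $w$ consist of the nodes and tags of $q$ on coordinate $\gamma$ with height below $\delta$. It has size less than $\mu$, belongs to $K_\delta$, and contains a new point. Put
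$$E=\{t\in R_\gamma: t\le r{\restriction}j\gamma,\ \text{and }t\cup r\cup j(w)\text{ is a condition, decided at }j\gamma\text{ if }\gamma\text{ is even}\}.$$
This set is open and belongs to $K_\delta$.

*Step 2: $E$ has a member extending $j(q{\restriction}\gamma)$.* By (iv) and the induction hypothesis, $j(q{\restriction}\gamma)$ and $r{\restriction}j\gamma$ are compatible. Let $t$ be any common extension.

The set $t\cup r\cup j(w)$ satisfies (P1) and (P3), because $r^-\cup w\subseteq q$. It satisfies (P2) because $t\le j(q{\restriction}\gamma)$. It is therefore a condition provided (P4) or (P5), as appropriate, holds at coordinate $j\gamma$. Since $r\in K_\delta$, the points of this set on $j\gamma$ with height below $\kappa$ are exactly the points of $j(w)$. Requirements involving only those points hold because $t\le j(q{\restriction}\gamma)$. Requirements involving only points of $r$ hold because $t\le r{\restriction}j\gamma$.

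*Suppose $\gamma$ is even.* The node $(j\gamma,\kappa)$ separates the tags below $\kappa$ from the others. The new tags in $w$ have distinct labels, since otherwise (P4) for $q$ would give a pending node below $\epsilon$. So any triple still to be checked has one new tag, of height $\xi$, and two tags of $r$, of heights $\xi'<\zeta$, where $\zeta\ge\kappa$. By (B3), $t$ forces that $\{\xi,\zeta\}$ and $\{\xi',\zeta\}$ have different colours. Thus $t\cup r\cup j(w)$ is a condition. Extending $t$ to decide the required sets gives a member of $E$.

*Suppose $\gamma$ is odd.* The only new point in $w$ is $(\gamma,\epsilon)$. Let $y$ be the set of heights at least $\kappa$ of the marked nodes of $r$ on $j\gamma$. It suffices to choose $t$ so that it forces that $\epsilon$ has no neighbour in $y$.

Take a $P_\gamma$-generic $G\ni q{\restriction}\gamma$ with $r{\restriction}j\gamma\in R_\gamma/G$. In $V[G]$, put
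$$A=\{\xi<\kappa: r{\restriction}j\gamma\Vdash_{R_\gamma/G}\ \xi\text{ has a }j(\dot\Gamma_\gamma)\text{-neighbour in }y\}.$$
Lift $j$ using a generic containing $r{\restriction}j\gamma$. For $\eta<\kappa$, every element of $j(A\cap\eta)=A\cap\eta$ has a neighbour in $y\in[j(\kappa)\setminus\eta]^{<\mu}$. By elementarity, $\kappa$ dominates $A$ in $\Gamma_\gamma$. As this graph is sparse, $A$ is bounded.

Now $A\in K_\epsilon[G]$ by (B2), and $K_\epsilon[G]\cap\kappa=\epsilon$ by (i). So $A\subseteq\epsilon$, and in particular $\epsilon\notin A$. There is therefore a generic $H\subseteq R_\gamma/G$ containing $r{\restriction}j\gamma$ for which $\epsilon$ has no neighbour in $y$. Some $t\in H$ extending both $r{\restriction}j\gamma$ and $j(q{\restriction}\gamma)$ forces this in $j(P_\gamma)$. This $t$ belongs to $E$.

*Step 3: restoring balance.* By (i), $q{\restriction}\gamma$ is $\delta$-generic. Apply Lemma 3.3 to $q{\restriction}\gamma$, $\delta$ and $E$, obtaining $q'$ and $t$. Put
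$$q^*=q'\cup q,\qquad r^*=t\cup r\cup j(w).$$
Then $r^*\in K_\delta$ and (B1) holds.

On coordinates up to and including $\gamma$, all new points of $(q^*,r^*)$ have height at least $\delta$. So (B2) and (B3) hold there, as in (ii). On coordinates above $\gamma$, the new points, pending nodes and sets $B$ are unchanged. There (B3) persists, and (B2) follows from (2). Since $w\subseteq(r^*)^-$, the Claim is proved.

Now apply the Claim repeatedly, taking unions at limits by (iii). Suppose this produces balanced pairs $(q_i,r_i)$ for all $i<\mu$. At each step we obtain a point $x_i\in q_i$ that lies in $r_{i+1}^-\setminus r_i^-$. These points are distinct. For limit $i$, the point $x_i$ already belongs to some $q_k$ with $k<i$. By Fodor's lemma, a single $q_k$ contains $\mu$ points, contradicting (P1).

So we reach a balanced pair with no new points. Lemma 2.3(b) then gives a common extension of $j(q)$ and $r$. ∎

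*Proof of Theorem 3.1.* Let $D$ and $r$ be given. We may assume that $r\in j(D)$ and that $r$ is decided. Take a frame $K$ and a good $\theta$ with $r\in K_\theta$. Then $r$ has no node with height in $[\theta,\kappa)$. Let $u$ be the set of active coordinates. As $|u|<\mu$, we have $j(u)=j[u]$.

By Lemma 2.3(a) and (c), the condition $r\cup j(F_K^{\ge\theta})$ witnesses in $M$ the $j$-image of the following statement:

> There is $q\in D$ containing $r^-\cup F_K^{\ge\theta}$ such that every point of $q$ with coordinate in $u$ and height below $\theta$ belongs to $r^-$.

So there is such a $q$. The pair $(q,r)$ is balanced by (ii), and Lemma 3.5 applies. ∎

## 4. Cliques in the intermediate models

Fix $1\le\alpha<\kappa^+$ and a generic $G\subseteq P_\alpha$. Write $W=V[G]$ and $R=R_\alpha/G$.

**Lemma 4.1.** *In $W$, $\kappa=\mu^+=2^\mu$ and $\mu^{<\mu}=\mu$.*

*Proof.* On an even coordinate, any untagged ordinal can be given a tag with an unused label. So the generic tags on coordinate $0$ define a total map $\kappa\to\mu$. Let $\lambda\in[\mu,\kappa)$ be a cardinal of $V$. The interval $(\lambda,\lambda+\lambda)$ misses $\mathrm{In}$, so by (P4) the map is injective on it. Since $\kappa$ is regular in $W$, we get $\kappa=\mu^+$. By $\mu$-closure, $\mu^{<\mu}=\mu$.

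Let $\dot x$ name a subset of $\mu$. For $\zeta<\mu$, list in $V$ a maximal antichain deciding "$\zeta\in\dot x$" as $\langle p_{\zeta,i}:i<\kappa\rangle$, allowing repetitions. There is $\eta<\kappa$ such that for each $\zeta$, some $p_{\zeta,i}$ with $i<\eta$ is in $G$. By Lemma 2.2(d), there is $\theta<\kappa$ with $p_{\zeta,i}^{\ge\theta}\in G$ for all $\zeta<\mu$ and $i<\eta$. For these indices, $p_{\zeta,i}\in G$ if and only if $p_{\zeta,i}^{<\theta}$ is a subset of a member of $G$.

Thus $\dot x^G$ is determined by $G$ and the ground model set
$$\{(\zeta,p_{\zeta,i}^{<\theta}):\zeta<\mu,\ i<\eta,\ p_{\zeta,i}\Vdash\zeta\in\dot x\}.$$
There are only $\kappa$ entries with coordinates below $\alpha$, and $\kappa^{<\kappa}=\kappa$ in $V$. So there are only $\kappa$ such sets. ∎

Given a frame $K$, choose $\theta$ with $F_K^{\ge\theta}\in G$, and put
$$T=(\mathrm{In}\cap\dot C_\alpha^G)\setminus\theta.$$
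This set is stationary in $W$, because $\kappa\in j(T\cap C)$ for every club $C\in W$ once $j$ is lifted. Each $\delta\in T$ is good and satisfies $K_\delta[G]\cap V=K_\delta$. The next lemma is a substitute for closure of $R$.

**Lemma 4.2.** *Work in $W$. Let $\nu<\mu$, let $\langle\delta_i:i\le\nu\rangle$ be nondecreasing in $T$, and let $r\in R\cap K_{\delta_0}$. Suppose the sets $E_i\subseteq R$, for $i<\nu$, are such that every $r'\le r$ in $R\cap K_{\delta_i}$ has an extension in $E_i\cap K_{\delta_{i+1}}$. Then some $r^*\le r$ in $R\cap K_{\delta_\nu}$ extends a member of each $E_i$.*

*Proof.* The sequence $\langle\delta_i\rangle$ is in $V$. Suppose $q_0\in G$ forces the hypotheses and the failure of the conclusion. We may assume that $q_0\supseteq F_K^{\ge\theta}$ and that $q_0$ is $\delta_i$-generic for every $i$.

Put $r_0=r$. In $V$, we build descending pairs $(q_i,r_i)$ for $i\le\nu$, with $r_i\in K_{\delta_i}$, which are balanced for $i>0$. By Lemma 3.5, or by the choice of $q_0$ when $i=0$, some extension of $q_i$ then forces $r_i\in\dot R$.

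At a successor step, take such an extension. Extend it further to force that a particular $r'\le r_i$ in $K_{\delta_{i+1}}$ belongs to $\dot E_i$. Apply Lemma 3.3 at $\delta_{i+1}$ to this condition and the set of extensions of $r'$. The resulting pair $(q_{i+1},r_{i+1})$ is balanced by (ii). At limits take unions, using (iii).

Finally, some extension of $q_\nu$ forces $r_\nu\in\dot R$. It forces that $r_\nu$ satisfies the conclusion, a contradiction. ∎

**Proposition 4.3.** *In $W$, let $\Gamma$ be a graph on $\kappa$ in which every unbounded set dominates an unbounded subset of itself. Then $\Gamma$ has a clique of type $\mu+n$ for every $n<\omega$.*

*Proof.* Let $J_n$ be the family of bounded subsets of $\kappa$ that are unions of fewer than $\mu$ sets containing no clique of type $\mu+n$. We prove by induction on $n$ the stronger statement that *every unbounded set has a bounded initial segment outside $J_n$*.

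The hypothesis excludes unbounded independent sets. By Lemma 4.1 and the Erdős–Rado relation $\mu^+\to(\mu^+,\mu+1)^2$, every unbounded set contains a clique of type $\mu$. As $\mu$ is regular, such a clique is not in $J_0$. This settles $n=0$.

Assume the statement for $n$. Suppose $Y$ is unbounded and $Y\cap\eta\in J_{n+1}$ for all $\eta<\kappa$. There are a fixed $\nu<\mu$ and decompositions
$$Y\cap\eta=\bigcup_{i<\nu}Z^\eta_i\qquad(\eta<\kappa)$$
into sets with no clique of type $\mu+n+1$. Let $\dot Z_i$ be an $R$-name for $j(Z)^\kappa_i$, where $j$ is the lifted embedding. In $M[H]$, the sets $Z_i$ cover $Y$ and contain no clique of type $\mu+n+1$.

Take a frame $K$ whose parameters include $P_\alpha$-names for $\Gamma$, $Y$ and $\langle\dot Z_i\rangle_{i<\nu}$, and let $T$ be as above. For $\delta\in T$, put $\xi_\delta=\min(Y\setminus\delta)$. By elementarity, $\xi_\delta<\delta'$ whenever $\delta<\delta'$ are in $T$.

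For $r\in R\cap K_\delta$ and $i<\nu$, say that

- $r$ *rejects* $(i,\delta)$ if $r\Vdash_R\xi_\delta\notin\dot Z_i$;
- $r$ *admits* $(i,\delta)$ if no extension of $r$ in $R\cap K_\delta$ rejects $(i,\delta)$.

Both properties pass to extensions in $R\cap K_\delta$, and every member of $R\cap K_\delta$ has an extension there with one of them. Lemma 4.2, applied to the constant sequence $\delta$, gives $r_\delta\in R\cap K_\delta$ that rejects or admits $(i,\delta)$ for each $i<\nu$.

By Fodor's lemma and $2^{|\nu|}\le\mu$, there are a stationary $T'\subseteq T$, a condition $r$ and a set $s\subseteq\nu$ with the following property. For all $\delta\in T'$, we have $r_\delta=r$, and $r$ admits $(i,\delta)$ for $i\in s$ and rejects it for $i\notin s$.

Let $X=\{\xi_\delta:\delta\in T'\}$, and let $A\subseteq X$ be unbounded and dominated by $X$. By the induction hypothesis, some initial segment $w=A\cap\eta$ is not in $J_n$. Since $j(w)=w$, it is forced that $w\notin j(J_n)$. But $r$ forces $w\subseteq\bigcup_{i\in s}\dot Z_i$. So there are $i\in s$ and $r'\le r$ such that
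$$r'\Vdash_R w\cap\dot Z_i\notin j(J_n).\tag{3}$$
By Lemma 4.1, $K[G]$ contains every bounded subset of $\kappa$ in $W$, and so it contains $w$. By elementarity we may take $r'\in K[G]\cap V=K$.

Since $X$ dominates $A$, there is a set $y=\{\xi_{\delta_k}:k<\tau\}$ in which every element of $w$ has a neighbour. Here $\tau<\mu$, the $\delta_k$ increase in $T'$, $\delta_0>\eta$ and $r'\in K_{\delta_0}$. Choose $\delta_\tau\in T$ above all the $\delta_k$.

No extension of $r'$ in $R\cap K_{\delta_k}$ rejects $(i,\delta_k)$. So each such extension has a further extension forcing $\xi_{\delta_k}\in\dot Z_i$, and by elementarity it has one in $K_{\delta_{k+1}}$. By Lemma 4.2, some $r^*\le r'$ in $R$ forces $y\subseteq\dot Z_i$.

Force below $r^*$ and work in $M[H]$. The set $w\cap Z_i$ is the union, over $\zeta\in y$, of the sets
$$\{\xi\in w\cap Z_i:\xi\text{ is adjacent to }\zeta\}.$$
None of these contains a clique of type $\mu+n$, since adding $\zeta$ would give a clique of type $\mu+n+1$ in $Z_i$. So $w\cap Z_i\in j(J_n)$, contradicting (3). ∎

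## 5. Proof of Theorem A

Let $G\subseteq P_{\kappa^+}$ be generic and put $G_\beta=G\cap P_\beta$. By Lemma 2.2, the forcing is $\mu$-closed and $\kappa^+$-c.c., and every subset of $\kappa$ in $V[G]$ lies in some $V[G_\beta]$ with $\beta<\kappa^+$. So Lemma 4.1 gives $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$ in $V[G]$.

**Part (1).** Let $c:[\kappa]^2\to\kappa$ be ${<}\mu$-bounded. By the bookkeeping, $c=c_\beta$ for some even $\beta$. The generic tags on $\beta$ define a total map $g:\kappa\to\mu$.

There is a club $C\ni0$ such that, for $\delta\in C$, any pair with the same colour as a pair from $\delta$ is itself contained in $\delta$. Choose $g':\kappa\to\mu$ injective on each interval $[\delta,\delta')$ between consecutive points of $C$.

Let $X$ be a set on which both $g$ and $g'$ are constant. Distinct pairs from $X$ with the same maximum have different colours, by (P4). If two pairs from $X$ have maxima $\zeta<\zeta'$, then some $\delta\in C$ satisfies $\zeta<\delta\le\zeta'$, so their colours also differ. Thus the fibres of $(g,g')$ partition $\kappa$ into $\mu$ rainbow sets.

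**Part (2).** For odd $\beta$, let $Y_\beta$ be the set of heights of the generic marked nodes on $\beta$. It is independent in $\Gamma_\beta$. We first show that every $p\in P_\beta$ has an extension in $P_{\beta+1}$ forcing that $Y_\beta$ is unbounded.

A condition in $P_{\beta+1}$ with no marked node on $\beta$ can be given one of arbitrarily large height $\delta$. To do so, add $N(\beta+1,\delta)$ by Lemma 2.3(d), and relabel the node $(\beta,\delta)$ as marked. Applying this in $M$, we get $r\le j(p)\cup m_{\beta+1}$ with a marked node on $j\beta$ above $\kappa$. Forcing below $r$ yields a $P_{\beta+1}$-generic containing $p$, and a lift of $j$ with $j(Y_\beta)\not\subseteq\kappa$. For this generic, $Y_\beta$ is unbounded.

Now let $\Gamma=\dot\Gamma^G$ be a graph on $\kappa$. By the bookkeeping and density, there is an odd $\beta$ such that $b(\beta)=\dot\Gamma$ is a $P_\beta$-name and $Y_\beta$ is unbounded. Suppose that in $V[G_\beta]$ some unbounded set dominates no unbounded subset of itself. Then $\Gamma_\beta$ is a copy of an induced subgraph of $\Gamma$, and $Y_\beta$ gives an independent set of size $\kappa$ for $\Gamma$. Otherwise, Proposition 4.3 gives cliques of type $\mu+n$ for all $n<\omega$. ∎

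## 6. Proof of Theorem B

We use the standard ZFC fact (see [T2]) that there are countable-to-one maps $\rho_\gamma:\gamma\to\omega_1$, for $\gamma<\omega_2$, any two of which agree at all but countably many points of their common domain.

**Part (1).** We first show that any $\aleph_2$ clubs $C_\gamma\subseteq\omega_1$ contain a common club modulo countable sets. Using diagonal intersections, we may assume that they decrease modulo countable sets.

Colour $\{\xi<\gamma\}$ by $(\gamma,\min(C_\gamma\setminus\rho_\gamma(\xi)))$. This colouring is countably bounded. Let $X$ be a rainbow set of size $\aleph_2$. Choose $\delta<\omega_2$ with $X\cap\delta$ uncountable, and put $Z=\rho_\delta[X\cap\delta]$. For $\gamma\in X\setminus\delta$, the club $C_\gamma$ meets $[\zeta,\zeta')$ for all sufficiently large $\zeta<\zeta'$ in $Z$. So it contains all sufficiently large limit points of $Z$, as required.

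Applying this to clubs of closure points shows that any $\aleph_2$ functions $\omega_1\to\omega_1$ are eventually dominated by a single function.

If CH fails, Sierpiński's colouring already gives $\omega_2\not\to(\omega_1,\omega_1)^2$. So assume CH. Choose distinct $x_\gamma\in{}^{\omega_1}2$ for $\gamma<\omega_2$. For countably infinite $s\subseteq\omega_2$ and $\zeta<\omega_1$, let
$$s_\zeta=\{x_\gamma{\restriction}\zeta:\gamma\in s\}.$$
This set is infinite for all large $\zeta$. There are $\aleph_2$ sets $s$ and only $\aleph_1$ possible values $s_\zeta$. By domination, there are countable families $\mathcal S_\zeta$ of infinite subsets of ${}^\zeta2$ such that, for every $s$, we have $s_\zeta\in\mathcal S_\zeta$ for all large $\zeta$.

Choose $h_\zeta:{}^\zeta2\to2$ that is nonconstant on each member of $\mathcal S_\zeta$. For $\xi<\gamma$, define
$$d(\xi,\gamma)=h_\zeta(x_\gamma{\restriction}\zeta),\quad\text{where }\zeta=\rho_\gamma(\xi).$$
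Suppose $A$ is uncountable and $s$ is a countably infinite set above $A$. For all but countably many $\xi\in A$, the values $\rho_\gamma(\xi)$ for $\gamma\in s$ equal a single $\zeta$ with $s_\zeta\in\mathcal S_\zeta$. For such $\xi$, the map $d(\xi,\cdot)$ is nonconstant on $s$. So $d$ has no homogeneous set of type $\omega_1+\omega$.

**Part (2).** Suppose $S\subseteq\omega_2\cap\mathrm{cof}(\omega)$ is stationary and does not reflect. For each $\gamma<\omega_2$, there is a regressive map $\lambda_\gamma$ on $S\cap\gamma$ such that each ordinal lies in only finitely many of the intervals $(\lambda_\gamma(\epsilon),\epsilon)$. This follows by induction on $\gamma$. Successor steps add at most one interval. At a limit $\gamma$, take a club in $\gamma$ that contains $0$ and misses $S$. For $\epsilon\in S$ between consecutive points $\eta<\eta'$ of this club, put $\lambda_\gamma(\epsilon)=\max(\eta,\lambda_{\eta'}(\epsilon))$.

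Put $A^\epsilon_i=\{\xi<\epsilon:\rho_\epsilon(\xi)<i\}$. The sets
$$A^\epsilon_{\rho_\gamma(\epsilon)}\cap(\lambda_\gamma(\epsilon),\epsilon)\qquad(\epsilon\in S\cap\gamma)$$
are countable, and each ordinal lies in finitely many of them. So there is an equivalence relation on $\gamma$ with countable classes such that each of these sets lies in one class. Colour $\{\xi<\gamma\}$ by $\gamma$ together with the class of $\xi$. This colouring is countably bounded.

Let $X\subseteq\omega_2$ have size $\aleph_2$. There is $i<\omega_1$ such that $X\cap A^\epsilon_i$ is cofinal in $\epsilon$ for $\aleph_2$ many $\epsilon\in S$. Take $\gamma\in X$ above uncountably many of these $\epsilon$. One of them satisfies $\rho_\gamma(\epsilon)\ge i$. Then infinitely many elements of $X\cap\gamma$ lie in one class, so $X$ is not rainbow. This contradicts the hypothesis.

Hence every such $S$ reflects. In particular $\square_{\omega_1}$ fails, so $\omega_2$ is Mahlo in $L$ by Jensen's theorem [J]. ∎
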